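\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\C}{\mathcal C}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\SP}{\#\mathsf P}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\PS}{\mathsf{PSPACE}}
\newcommand{\FPS}{\mathsf{FPSPACE}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\w}{\mathbf w}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Complexity of equations with variable coefficients]{Complexity of
linear partial differential equations with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

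\begin{abstract}
The bit complexity of the Poisson equation and of the heat equation is
governed by counting. For variable coefficients the general upper bound has
been polynomial space. This paper closes the gap for the three classical
second-order equations in divergence form on a cube. Functions are described
as proposed by Steinberg: by their integrals over dyadic boxes together with
an $L^2$-modulus.

The first part shows that counting suffices for elliptic and parabolic
equations. If the data are computable in $\GapP$, then so are the solution and
its gradient. This holds in every dimension and for coefficients that may be
discontinuous, non-symmetric and, in the parabolic case, time-dependent.

The second part shows that the wave equation is complete for polynomial space.
It is hard already in one space dimension, for smooth initial data and a
time-independent coefficient that is H\"older continuous of every exponent
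below one.

This regularity is critical: with a Lipschitz coefficient, two rounds of
counting solve the one-dimensional wave equation.
\end{abstract}
\maketitle

\section{Introduction}

Real complexity theory asks how the cost of an operation from analysis grows
with the number of correct digits that are required. The answers take the form
of discrete complexity classes. Integration of polynomial-time computable
functions corresponds to the counting class $\SP$ \cite{Fri84,Ko91}. Solving
ordinary differential equations with Lipschitz right-hand side corresponds to
$\PS$ \cite{Kaw10}. It is natural to ask on which side of this divide the
linear partial differential equations of physics lie.

For constant coefficients much is known. Kawamura, Steinberg and Ziegler showed
that the Dirichlet problem for the Poisson equation on a ball corresponds to
$\SP$ \cite{KSZ17}; see also \cite{BBK22} for the Laplace and heat equations.
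Koswara, Pogudin, Selivanova and Ziegler treated classical solutions of linear
evolution equations by raising difference schemes to exponential powers
\cite{KPSZ23}. They obtain $\SP$ for a class of equations with constant
coefficients. For variable coefficients they obtain $\PS$, which they show to
be optimal in the generality they consider. The counting bounds in these works
rest on explicit kernels or on translation invariance, and a variable
coefficient destroys both.

This leaves the position of the individual classical equations open. Is
diffusion in an inhomogeneous medium harder than in a homogeneous one? Is wave
propagation? Beyond analytic data, I know of no upper bound below $\PS$ for
elliptic or parabolic equations with variable leading coefficients, and of no
lower bound above $\SP$ for the wave equation.

The questions should be asked in Sobolev spaces. The coefficients of a
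composite medium are discontinuous, and already the computability of the wave
equation depends on the choice of spaces \cite{PR81,WZ02}. Kawamura and Ziegler
list a complexity theory in this setting among the open tasks of the field
\cite{KZ18}. Steinberg proposed to describe an integrable function by its
integrals over dyadic boxes and a modulus for its translates in $L^p$
\cite{Ste17}. Bacho, Selivanova and Ziegler recently compared several such
descriptions in one variable and applied them to the heat and wave equations
with constant coefficients \cite{BSZ26}.

\subsection*{Content and organization of this paper}

This paper answers both questions. The dividing line runs between the types of
equations, and not between constant and variable coefficients. For
polynomial-time data the results are as follows.
\begin{center}
\begin{tabular}{lll}
equation & upper bound & lower bound\\ \hline
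elliptic & $\GapP$ (Theorem~\ref{t:count}) & $\SP$ (Proposition~\ref{p:sharp})\\
parabolic & $\GapP$ (Theorem~\ref{t:count}) & $\SP$ (Proposition~\ref{p:sharp})\\
wave & $\FPS$ (Theorem~\ref{t:space}) & $\PS$ (Theorem~\ref{t:hard})
\end{tabular}
\end{center}
The lower bounds in the first two rows are simple adaptations of known facts.
The upper bounds in these rows and the lower bound in the last row are the main
results.

The upper bounds rest on Steinberg's division of a function into box integrals
and a modulus. The solution is expanded into a series with polynomially many
relevant terms. The box integrals of the data provide the Fourier coefficients
that enter each term, and the moduli tell where the frequencies may be cut off.
The point is that the modulus of the coefficient is used once, and not once for
each term.

The rest of this section fixes the definitions. Section~\ref{s:neumann} proves
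the statement about series, and Section~\ref{s:ell} applies it to elliptic and
parabolic equations. Section~\ref{s:wave} contains the upper bounds for the
wave equation, including the improvement for Lipschitz coefficients
(Proposition~\ref{p:lip}). Section~\ref{s:hard} proves hardness by turning a
quantified Boolean formula into a layered medium.

\subsection*{Sources and further readings}

For discrete complexity theory see \cite{AB09}, for real functions
\cite{Ko91}, and for weak solutions \cite{LM72}. Several tools are borrowed.
Expanding around a constant coefficient operator and estimating in $L^p$ is the
method of Meyers \cite{Mey63}. The same series underlies the numerical scheme
of Moulinec and Suquet \cite{MS98}. For one variable, the first item of
Lemma~\ref{l:fourier} is essentially contained in \cite{BSZ26}. Powering
exponentially large matrices in polynomial space is the technique of
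\cite{KPSZ23}. The series in Proposition~\ref{p:lip} goes back to Bremmer
\cite{Bre51}.

The simulation of formulas by commutators is due to Barrington \cite{Bar89}.
Cai and Furst used it for $\PS$ \cite{CF91}, and Robinson for free groups
\cite{Rob93}. The version needed here must in addition keep the norms of the
matrices under control. Resonant H\"older coefficients are a known source of
counterexamples for wave equations \cite{CDS79,CZ02}.

\subsection*{Basic notational conventions}

Let $\TT^m:=(\RR/2\ZZ)^m$, identified with $[-1,1)^m$. Functions on the unit
cube are extended to $\TT^m$ by zero unless stated otherwise. The Fourier
coefficients of $g$ with respect to $e_k(y):=e^{i\pi k\cdot y}$ are denoted by
$\hat g(k)$, and $P_N$ is the projection onto the frequencies
$|k|_\infty\le N$. The symbol $\|\cdot\|$ denotes the $L^2$-norm or the
corresponding operator norm.

Families are indexed by strings $\w$. Integers and dyadic numbers in an index
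are written in binary, but precision parameters $n$ in unary. The symbol
$\poly$ stands for a polynomial in the length of the index and the precision.
Constants $C$ may depend on the fixed data, but not on the index or the
precision.

\subsection{Counting classes}

The class $\GapP$ consists of the differences of two functions from $\SP$, and
$\GapP^{\SP}$ is its relativization to a $\SP$ oracle. Functions in $\FPS$ are
required to have polynomial output length. Let $\C$ be one of the classes
$\FP\subseteq\GapP\subseteq\GapP^{\SP}\subseteq\FPS$.

\begin{defi}
Complex numbers $(z_\w)$ form a \textbf{$\C$-family} if there are
$g_1,g_2\in\C$ and a polynomial $q$ such that for all $\w$ and $n$
\[ \big|z_\w-2^{-q(|\w|+n)}(g_1+ig_2)(\w,1^n)\big|\le 2^{-n}. \]
Vectors and matrices are treated entry by entry.
\end{defi}

\begin{lem}[closure]\label{l:closure}
Let $\C$ be one of the last three classes.
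\begin{enumerate}
\item $\C$-families are closed under polynomial-time changes of the index,
under sums of $2^{\poly}$ members and under products of $\poly$ members of a
family.
\item If $(z_{\w,n})$ is a $\C$-family and $|z_\w-z_{\w,n}|\le2^{-n}$, then
$(z_\w)$ is a $\C$-family.
\end{enumerate}
\end{lem}

\begin{proof}
For integer functions in $\GapP$, the first item is proven in \cite{FFK94}, and
the proof relativizes. For $\FPS$ it is clear. The members of a family are
bounded by $2^{\poly}$. Thus it suffices to approximate each term or factor
with polynomially many extra digits and to use a common power of two as
denominator. A product of Gaussian integers, or of matrices, expands into an
exponential sum of products of integers. For the second item, approximate
$z_{\w,n+1}$ up to $2^{-n-1}$.
\end{proof}

\subsection{Representing square integrable functions}

For $g\in L^2(\TT^m)$ write $\tau_hg:=g(\cdot+h)$ and
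\[ \omega(g,\delta):=\sup_{|h|_\infty\le\delta}\|\tau_hg-g\|. \]

\begin{defi}\label{d:comp}
A family $(g_\w)$ in $L^2(\TT^m)$ is \textbf{$\C$-computable} if both of the
following hold:
\begin{itemize}
\item The integrals of $g_\w$ over dyadic boxes form a $\C$-family, indexed by
$\w$ and the box.
\item There is a polynomial $\mu$ with
$\omega(g_\w,2^{-\mu(|\w|+n)})\le2^{-n}$.
\end{itemize}
A function is \textbf{hard} for a class if every problem in the class can be
solved in polynomial time with any oracle that approximates its box integrals.
\end{defi}

For a single function and $\C=\FP$ this is polynomial-time computability with
respect to the representation $\xi_2$ of \cite[\S3.2]{Ste17}. The definition
also covers the classical model. By Riemann sums, a continuous function that is
polynomial-time computable in the sense of \cite{Ko91} is $\GapP$-computable.
Conversely, the values of a H\"older continuous $\C$-computable function at
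dyadic points form a $\C$-family, as they are close to averages over small
boxes.

\subsection{The equations}

Let $\Omega:=(0,1)^d$. Consider the following problems for $t\in(0,1)$ and
$x\in\Omega$, each with the boundary condition $u=0$ on $\partial\Omega$:
\begin{align}
-\dv(A\nabla u)&=f, \tag{E}\label{E}\\
u_t-\dv(A\nabla u)&=f, & u(0)&=u_0, \tag{P}\label{P}\\
u_{tt}-\dv(A\nabla u)&=0, & u(0)&=u_0,\quad u_t(0)=u_1. \tag{W}\label{W}
\end{align}
The real matrix $A$ is measurable, and for some integer $\kappa$ it satisfies
\[ \xi\cdot A\xi\ge\kappa^{-1}|\xi|^2\quad\text{and}\quad|A\xi|\le\kappa|\xi|
\qquad(\xi\in\RR^d). \]
The functions $f,u_0,u_1$ are real and square integrable. In \eqref{P} both $A$
and $f$ may depend on time. In \eqref{W} the matrix $A$ is symmetric and
independent of time, and $u_0\in H^1_0(\Omega)$. Each problem has a unique weak
solution of finite energy \cite{LM72}. Solutions of \eqref{P} and \eqref{W} are
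regarded as elements of $L^2((0,1)\times\Omega)$.

\section{Neumann series}\label{s:neumann}

This section proves that $\GapP$-computability survives the inversion of
operators of the form $I-\Gamma B$, where $\Gamma$ is a Fourier multiplier and
$B$ is multiplication by a function.

\subsection{Box integrals and Fourier coefficients}

\begin{lem}[Fourier description]\label{l:fourier}
Let $(g_\w)$ be a family in $L^2(\TT^m)$.
\begin{enumerate}
\item It is $\GapP$-computable if and only if $(\hat g_\w(k))$ is a
$\GapP$-family and $\|g_\w-P_Ng_\w\|\le2^{-n}$ for some $N=2^{\poly}$. In this
case $\|g_\w\|\le2^{\poly}$.
\item It is $\GapP$-computable if $\|g_\w-g_{\w,n}\|\le2^{-n}$ for a
$\GapP$-computable family $(g_{\w,n})$.
\item $\GapP$-computability is preserved by Fourier multipliers whose symbols
form a bounded $\FP$-family. It is also preserved by multiplication with
$1_D(y)e^{\pm\sigma y_1}$, where $D$ is a dyadic box and $\sigma\ge0$ is an
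integer given in unary.
\end{enumerate}
\end{lem}

\begin{proof}
If $|k|_\infty>N$, then the mean of $|e_k(h)-1|^2$ over $|h|_\infty\le1/N$ is
at least $2-2/\pi>1$. If $|k|_\infty\le N$, then
$|e_k(h)-1|\le\pi mN|h|_\infty$. Parseval's identity gives
\begin{equation}\label{e:tail}
\|g-P_Ng\|\le\omega(g,1/N),\qquad
\omega(g,\delta)\le2\|g-P_Ng\|+\pi mN\delta\|g\|.
\end{equation}
Let $S_jg$ be the step function whose values are the averages of $g$ over the
dyadic cubes of side $2^{-j}$. As in \cite[\S3.3]{Ste17}, Jensen's inequality
gives
\[ \|g-S_jg\|^2\le2^{jm}\int_{|h|_\infty\le2^{-j}}\|\tau_hg-g\|^2\dd h
\le2^m\omega(g,2^{-j})^2. \]

Assume that the family is $\GapP$-computable. The Fourier coefficients of
$S_jg_\w$ are sums of $2^{(j+1)m}$ box integrals with polynomial-time weights.
By Lemma~\ref{l:closure} the $\hat g_\w(k)$ form a $\GapP$-family, and
\eqref{e:tail} bounds the tail. Conversely, assume these two properties. Then
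$\|g_\w\|\le2^{\poly}$ follows from the case $n=0$. The box integrals of
$P_Ng_\w$ are exponential sums of Fourier coefficients with polynomial-time
weights, and \eqref{e:tail} bounds the modulus. This proves (1).

Item (2) follows from Lemma~\ref{l:closure} and
$\omega(g,\delta)\le2\|g-g'\|+\omega(g',\delta)$.

The statement about multipliers follows from (1). Finally let
$\psi:=1_De^{\pm\sigma y_1}$. The box integrals of $\psi P_Ng_\w$ are again
exponential sums. This function is bounded and Lipschitz on $D$ with constants
$2^{\poly}$, so $\omega(\psi P_Ng_\w,\delta)\le2^{\poly}\sqrt\delta$. Its
distance from $\psi g_\w$ is at most $e^\sigma\|g_\w-P_Ng_\w\|$. Apply (2).
\end{proof}

\subsection{The modulus of the iterates}

A single multiplication by a bounded $\GapP$-computable function preserves
$\GapP$-computability. However, repeating this argument $n$ times would compose
the modulus of the function with itself $n$ times, and the result would not be
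a polynomial. An estimate in $L^4$ avoids the composition.

\begin{thm}[inversion]\label{t:neumann}
Let $B$ be a $\GapP$-computable matrix function on $\TT^m$ whose values have
operator norm at most $\theta<1$. Let $\Gamma_\w$ be matrix-valued Fourier
multipliers whose symbols form an $\FP$-family and such that
\[ \|\Gamma_\w\|_{L^2\to L^2}\le1,\qquad\|\Gamma_\w\|_{L^4\to L^4}\le C. \]
If $(G_\w)$ is a $\GapP$-computable family of vector functions, then so is
$V_\w:=(I-\Gamma_\w B)^{-1}G_\w$.
\end{thm}

\begin{proof}
Fix the precision $n$ and omit the index $\w$. We have
$V=\sum_{j\ge0}(\Gamma B)^jG$ and $\|\Gamma B\|\le\theta$. By
Lemma~\ref{l:fourier} there are $M=2^{\poly}$ and $J=\poly$ such that the
functions $V^j:=(\Gamma B)^jP_MG$ satisfy
\[ \Big\|V-\sum_{j<J}V^j\Big\|\le2^{-n-1}. \]
Since $V^0$ is a trigonometric polynomial, $\|V^0\|_4\le2^{\poly}$ and
$\omega(V^0,\delta)\le2^{\poly}\delta$. Hence
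$\|V^j\|_4\le C^j\|V^0\|_4\le2^{\poly}$ for all $j<J$.

The multiplier commutes with translations, so
\[ \tau_hV^{j+1}-V^{j+1}
=\Gamma\big[(\tau_hB)(\tau_hV^j-V^j)+(\tau_hB-B)V^j\big]. \]
As $B$ is bounded, $\|\tau_hB-B\|_4\le C\|\tau_hB-B\|^{1/2}$. H\"older's
inequality yields
\[ \omega(V^{j+1},\delta)\le\omega(V^j,\delta)+C\omega(B,\delta)^{1/2}\|V^j\|_4, \]
and therefore
\[ \omega(V^j,\delta)\le2^{\poly}\big(\delta+\omega(B,\delta)^{1/2}\big)
\qquad(j<J). \]
The modulus of $B$ occurs only once in this bound. Thus \eqref{e:tail} provides
a single $N=2^{\poly}\ge M$ with
$\|V^j-P_NV^j\|\le\eta:=2^{-n-1}J^{-2}$ for all $j<J$.

Set $\tilde V^j:=(P_N\Gamma B)^jP_MG$. Then $\tilde V^0=V^0$, and for $j+1<J$
\[ \|V^{j+1}-\tilde V^{j+1}\|\le\eta+\|V^j-\tilde V^j\|. \]
Consequently the trigonometric polynomial $\sum_{j<J}\tilde V^j$ is within
$2^{-n}$ of $V$. The Fourier coefficient of $\tilde V^j$ at a frequency $k_j$
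with $|k_j|_\infty\le N$ is
\[ \sum_{k_0,\dots,k_{j-1}}\Gamma(k_j)\hat B(k_j-k_{j-1})\cdots
\Gamma(k_1)\hat B(k_1-k_0)\widehat{P_MG}(k_0), \]
where all frequencies are bounded by $N$. This is a sum of $2^{\poly}$ products
of $\poly$ members of $\GapP$-families. Lemmas~\ref{l:closure}
and~\ref{l:fourier} complete the proof.
\end{proof}

\section{Elliptic and parabolic equations}\label{s:ell}

\subsection{The upper bound}

\begin{thm}[counting suffices]\label{t:count}
If the data are $\GapP$-computable, then the solutions $u$ of \eqref{E} and
\eqref{P} and their spatial gradients $\nabla u$ are $\GapP$-computable. For
\eqref{E} the same holds for $\GapP$-computable families of right-hand sides.
\end{thm}

Both problems are first moved to the torus. For all matrices
$S=\diag(\pm1,\dots,\pm1)$ and $x\in\Omega$ put
\[ A(Sx):=SA(x)S\qquad\text{and}\qquad g(Sx):=\det(S)\,g(x)
\quad\text{for }g=f,u_0,u. \]
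The extended data are finite sums of reflected copies, so they are
$\GapP$-computable. The extension of $u$ is a weak solution on $\TT^d$. Indeed,
only the part of a test function that is odd in each variable contributes to
the weak formulation, and this part vanishes on $\partial\Omega$.

Write $A=\nu(I-B)$ with $\nu:=\kappa^3$. Then
\[ |B\xi|^2=|\xi|^2-2\nu^{-1}\xi\cdot A\xi+\nu^{-2}|A\xi|^2
\le(1-\kappa^{-4})|\xi|^2, \]
so $B$ is as required in Theorem~\ref{t:neumann}.

\begin{proof}[Proof for the elliptic equation]
Let $V:=\nabla u$ and $\xi:=\pi k$. The equation reads
$-\nu\Delta u=f-\nu\dv(BV)$. Hence $V=G+\Gamma BV$, where
\[ \hat G(k)=\frac{i\xi\hat f(k)}{\nu|\xi|^2},\qquad
\Gamma(k)=\frac{\xi\xi^{T}}{|\xi|^2}, \]
and both vanish for $k=0$. The entries of $\Gamma$ are, up to sign, products of
two periodic Riesz transforms. They are therefore bounded on $L^4$. The
function $G$ is $\GapP$-computable by Lemma~\ref{l:fourier}, and $V$ is by
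Theorem~\ref{t:neumann}. Since $u$ has mean zero, it arises from $V$ through
the bounded multiplier $-i\xi^T/|\xi|^2$. Restrict to $\Omega$ by
Lemma~\ref{l:fourier}(3). All steps apply to families.
\end{proof}

\begin{proof}[Proof for the parabolic equation]
Set $A:=I$ for $t\in(1,2)$ and extend $A$ with period two in time. Set $f:=0$
for $t\notin(0,1)$. Solve the equation for all $t>0$ and put $u:=0$ for $t<0$.
By the energy estimate and Poincar\'e's inequality, $u\in L^2(\RR;H^1)$. For an
integer $\sigma\ge1$, given in unary, define a function on $\TT^{1+d}$ by
\[ v_\sigma(t):=\sum_{j\in\ZZ}e^{-\sigma(t+2j)}u(t+2j). \]
For $t\in(0,1)$ the terms with $j<0$ vanish. Thus
\begin{equation}\label{e:period}
\|e^{\sigma t}v_\sigma-u\|_{L^2((0,1);H^1)}\le Ce^{-2\sigma}.
\end{equation}
By Lemma~\ref{l:fourier}(2) and (3) it suffices to show that $(v_\sigma)$ and
$V_\sigma:=\nabla v_\sigma$ are $\GapP$-computable families.

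In the sense of distributions on $\TT^{1+d}$,
\[ (\partial_t+\sigma-\nu\Delta)v_\sigma=F_\sigma-\nu\dv(BV_\sigma),\qquad
F_\sigma:=e^{-\sigma t}f+\delta_{t=0}\otimes u_0. \]
Write $k=(k_0,k')$, $\xi:=\pi k'$ and $D:=i\pi k_0+\sigma+\nu|\xi|^2$. Then
$V_\sigma=G_\sigma+\Gamma_\sigma BV_\sigma$ with
\[ \hat G_\sigma(k)=\frac{i\xi\hat F_\sigma(k)}{D},\qquad
\Gamma_\sigma(k)=\frac{\nu\xi\xi^T}{D}. \]

The symbol $\Gamma_\sigma(k)$ has norm at most one. Regard it as a function of
real variables $(k_0,\xi)$. Applying the operators $k_0\partial_{k_0}$ and
$\xi_j\partial_{\xi_j}$ to its entries produces polynomials in the quantities
$k_0/D$ and $\xi_j\xi_l/D$, which are bounded independently of $\sigma$. These
are the hypotheses of the Marcinkiewicz multiplier theorem, so the symbol
defines an operator on $L^4(\RR^{1+d})$ with norm bounded independently of
$\sigma$. The symbol is continuous, so de Leeuw's theorem transfers the bound
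to the torus. For both theorems see \cite[\S\S4.3, 6.2]{Gra14}.

The part of $G_\sigma$ that comes from $f$ is $\GapP$-computable by
Lemma~\ref{l:fourier}(3). The part that comes from $u_0$ has the coefficients
$i\xi\hat u_0(k')/(2D)$, which form a $\GapP$-family. Moreover
\[ \sum_{k_0}\frac{|\xi|^2}{|D|^2}\le C\qquad\text{and}\qquad
\sum_{|k_0|>M}\frac{|\xi|^2}{|D|^2}\le\frac{C|\xi|^2}M. \]
For $M'\le M$, the squared norm of its tail beyond frequency $M$ is therefore
at most
\[ C\|u_0-P_{M'}u_0\|^2+C\|u_0\|^2M'^2/M. \]
This is below $2^{-2n}$ for suitable $M',M=2^{\poly}$. Hence $(G_\sigma)$ is
$\GapP$-computable, and Theorem~\ref{t:neumann} applies to $(V_\sigma)$. The
function $v_\sigma$ is odd in $x$, so it is recovered from $V_\sigma$ as in the
elliptic case.
\end{proof}

\subsection{Point values and hardness}

The theorem contains a statement about the classical model of computation. It
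applies in particular to continuous polynomial-time computable data.

\begin{cor}[point values]
If in addition $f$ is bounded, then the values of the solution of \eqref{E} at
dyadic points form a $\GapP$-family. The same holds for \eqref{P} at times
$t\ge t_0$, for any fixed $t_0>0$.
\end{cor}

\begin{proof}
By the theorem of De Giorgi and Nash, the extended solutions are H\"older
continuous on $\TT^d$ and on $[t_0,1]\times\TT^d$ respectively
\cite[Ch.~8]{GT01}, \cite[Ch.~III]{LSU68}. Average over small boxes.
\end{proof}

Counting cannot be avoided, even though the box integrals of the data are
given.

\begin{prop}[counting is necessary]\label{p:sharp}
For $d=1$ and $A=1$ there are $\FP$-computable data such that the solutions of
\eqref{E} and \eqref{P} are $\SP$-hard.
\end{prop}

\begin{proof}
There is a polynomial-time computable $\gamma\in C^\infty([0,1])$ whose
primitive is $\SP$-hard \cite[Theorem~5.33]{Ko91}. Subtract an affine function
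to get $\gamma(0)=\gamma(1)=0$. Difference quotients show that $\gamma'$ is
polynomial-time computable. Thus $f:=-\gamma''$ is $\FP$-computable, and the
solution of \eqref{E} is $\gamma$.

For \eqref{P} take $u_0:=0$ and $f:=(e^{-\pi^2t}\gamma(t))'\sin(\pi x)$. The
solution is $Y'(t)\sin(\pi x)$ with $Y(t)=e^{-\pi^2t}\int_0^t\gamma$. Its
integral over $(0,t)\times(0,1)$ is $2Y(t)/\pi$.
\end{proof}

\section{The wave equation}\label{s:wave}

\subsection{Polynomial space}

\begin{thm}[polynomial space suffices]\label{t:space}
If the data are $\GapP$-computable, then the solution of \eqref{W} is
$\FPS$-computable.
\end{thm}

\begin{proof}
By conservation of energy, $u_t$ and $\nabla u$ are bounded in $L^2(\Omega)$
uniformly in time. Hence $\omega(u,\delta)\le C\sqrt\delta$, and only the box
integrals have to be computed.

Let $R$ be the solution operator of \eqref{E}. It is self-adjoint on
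$L^2(\Omega)$ with $0\le R\le\kappa$, and it maps boundedly into $H^1_0$. Let
$\Pi_N$ be the projection onto the sine functions with frequencies up to $N$,
and set $R_N:=\Pi_NR\Pi_N$. Then $\|R-R_N\|\le C/N$. By Theorem~\ref{t:count},
applied to the family of sine functions, the matrix entries of $R$ in the sine
basis form a $\GapP$-family.

The spectral theorem gives
\[ \int_0^tu(s)\dd s=g^0_t(R)u_0+g^1_t(R)u_1, \]
where $g^0_t(r):=\sqrt r\sin(t/\sqrt r)$ and $g^1_t(r):=r(1-\cos(t/\sqrt r))$.
On $(0,\kappa]$ both functions satisfy $|g|\le C\sqrt r$ and $|g'|\le C/r$. So
they are H\"older continuous of exponent $1/3$, uniformly in $t\in[0,1]$.
Extend them evenly with period $2\kappa$. Their Fej\'er means of order $K$ have
the form
\[ \phi(r)=\sum_{j<K}c_j\cos(j\pi r/\kappa),\qquad|c_j|\le C, \]
and approximate them uniformly up to $CK^{-1/3}$. By Riemann sums the $c_j$
form a $\GapP$-family. Since $\|e^{isR}-e^{isR_N}\|\le|s|\,\|R-R_N\|$, for
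$v\in\{u_0,u_1\}$ we get
\[ \|g(R)v-\phi(R_N)\Pi_Nv\|\le C\big(K^{-1/3}+K^2/N+\|v-\Pi_Nv\|\big). \]
This is below $2^{-n}$ for suitable $K,N=2^{\poly}$.

It remains to compute entries of the powers $T^j$, $j<K$, of the unitary
$N^d\times N^d$ matrix $T:=\exp(i\pi R_N/\kappa)$. The entries of $T$ form a
$\GapP$-family by Taylor expansion and Lemma~\ref{l:closure}. Use repeated
squaring and recompute entries whenever they are needed. The recursion has
depth $O(\log K)$, and each level stores a few indices and one partial sum. As
long as the error in operator norm is at most one, each multiplication at most
triples it. Rounding the entries to $b$ digits adds at most $2N^d2^{-b}$. Thus
$b=\poly$ suffices, and the space is polynomial. A box integral of $u$ is
obtained from these entries by exponential sums.
\end{proof}

\subsection{Lipschitz coefficients in one dimension}

For $d=1$ write $A=a(x)$. With $p:=u$ and
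$q(t,x):=\int_0^xu_1+\int_0^tau_x(s,x)\dd s$, the equation becomes
\begin{equation}\label{e:system}
p_t=q_x,\qquad q_t=ap_x.
\end{equation}
On the line or on the circle, the operator $\mathcal A(p,q):=(q_x,ap_x)$ with
domain $H^1\times H^1$ is skew-adjoint for the norm
$(\int|p|^2+|q|^2/a)^{1/2}$. This norm is equivalent to the $L^2$-norm.

\begin{prop}[two rounds of counting]\label{p:lip}
Let $d=1$, let the data be $\FP$-computable and let $a$ be Lipschitz. Then the
solution of \eqref{W} is $\GapP^{\SP}$-computable.
\end{prop}

\begin{proof}
The modulus was bounded above. Extend $a$ evenly and $u$ oddly to $\TT^1$. The
initial values of $p$ and $q$ belong to $H^1$. They are therefore H\"older
continuous, and they can be evaluated in polynomial time, as can $a$.

Replace $a$ by its average $a_\delta$ over $[x-\delta,x+\delta]$, where
$\delta:=2^{-n-C}$. The difference of the two solutions solves the new system
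with the source $(0,(a-a_\delta)u_x)$, so its norm is $O(\delta)$. Put
$c:=\sqrt{a_\delta}$. Then $c$ and $c'$ can be evaluated in time polynomial in
$n$ and the precision. Moreover $|c'|\le C$, and $c'$ has Lipschitz constant
$C/\delta$. For the new solution, the functions $r_\pm:=c^{1/2}p\mp c^{-1/2}q$
satisfy
\[ (\partial_t\pm c\,\partial_x)r_\pm=\pm\tfrac12c'r_\mp. \]
The flow of $\dot x=c(x)$ is $\Phi_s(x)=z^{-1}(z(x)+s)$, where
$z(x):=\int_0^x1/c$. It is Lipschitz uniformly in $\delta$. Riemann sums and
bisection compute it in polynomial time with a $\SP$ oracle.

Iterating Duhamel's formula expresses $r_\pm(t,x)$ as a series. Its $j$-th term
is an integral over the simplex $s_1,\dots,s_j\ge0$, $\sum s_i\le t$. Up to
sign, the integrand is a product of $j$ values of $c'/2$ and one initial value
of $r_+$ or $r_-$. These values are taken at points $\Phi_s(x)$, where $s$ is
an explicit linear combination of $t$ and the $s_i$. The $j$-th term is
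bounded by $C^{j+1}/j!$, so $O(n)$ terms suffice. The integrands are H\"older
continuous of exponent $1/2$ with constant $2^{\poly}$.

A box integral of $p=(r_++r_-)/(2\sqrt c)$ is thus approximated by a Riemann
sum of $2^{\poly}$ terms, each computable in polynomial time with a $\SP$
oracle. Apply Lemma~\ref{l:closure}.
\end{proof}

\section{Hardness of the wave equation}\label{s:hard}

The last proposition shows that a Lipschitz coefficient in one dimension cannot
produce a $\PS$-hard solution unless $\PS$ collapses into the counting
hierarchy. Slightly less regularity is enough.

\begin{thm}[polynomial space is necessary]\label{t:hard}
For every $d\ge1$ there are $\FP$-computable data $A=a(x_1)I$ and
$u_0,u_1\in C_c^\infty(\Omega)$ such that
\begin{itemize}
\item $\frac12\le a\le\frac32$, and $a$ is H\"older continuous of every
exponent $\alpha<1$,
\item the solution of \eqref{W} is $\PS$-hard.
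\end{itemize}
The data are also polynomial-time computable in the sense of \cite{Ko91}, and
the reduction needs only one box integral or one point value of the solution.
\end{thm}

The proof has three ingredients. A formula is converted into a product of
$2\times2$ matrices. This product is realized as the transfer matrix of a thin
layered medium. A wave packet that crosses the medium then reveals the value of
the formula.

\subsection{Matrix products}

Write $U(t):=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ and
$J:=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

\begin{lem}[formulas as products]\label{l:barr}
There are an integer $c$ and a finite set $\mathcal X$ of real symmetric
traceless $2\times2$ matrices with polynomial-time computable entries, with the
following property. For each $L\in\PS$ there are arbitrarily large polynomials
$h(\cdot)$ such that to each string $\w$, with $h:=h(|\w|)$, one can assign
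$X_1,\dots,X_N\in\mathcal X$ as follows:
\begin{enumerate}
\item $N\le2^{ch}$, and $N$ and $X_i$ are computable from $\w$ and $i$ in
polynomial time.
\item The products $H_i:=e^{X_i}\cdots e^{X_1}$ and their inverses have norm at
most $2^{ch}$.
\item $H_N=U(1)$ if $\w\in L$, and $H_N=I$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
Membership in $L$ is expressed by polynomially many alternating Boolean
quantifiers over a polynomial-time predicate \cite{AB09}. Two layers of NAND
gates compute a disjunction of conjunctions. Hence $\w\in L$ is the value of a
complete binary NAND tree of even height $h$ with polynomial-time computable
leaves. Dummy quantifiers increase $h$.

Write $[y,z]:=yzy^{-1}z^{-1}$. One computes
\[ [U(1),JU(1)J^{-1}]=\begin{pmatrix}1&1\\1&2\end{pmatrix}
=S\diag(\varrho,\varrho^{-1})S^{-1}, \]
where $\varrho=(3+\sqrt5)/2$ and $S$ is a rotation with algebraic entries. For
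$t_0:=1/(1-\varrho^2)$ we have
$[\diag(\varrho,\varrho^{-1}),U(t_0)]=U(-1)$. Consider the word
\[ \mathsf N(y,z):=\big[S^{-1}[y,JzJ^{-1}]S,\;U(t_0)\big]\,U(1). \]
If $y=I$ or $z=I$, then the inner commutator is trivial. It follows that
\[ \mathsf N(U(\alpha),U(\beta))=U(1-\alpha\beta)\qquad(\alpha,\beta\in\{0,1\}). \]

Assign the letter $U(\alpha)$ to a leaf with value $\alpha$. To an inner node
assign the word obtained by substituting the words of its children into
$\mathsf N$. Here a word is inverted by reversing it and inverting its letters.
The word of a node with value $\alpha$ evaluates to $U(\alpha)$. All words of
height $j$ have the same length, at most $C^j$. A given letter is found in
polynomial time by descending the tree.

A final segment of the word of a node, or of its inverse, consists of a final
segment of the word of a child or of its inverse, followed by boundedly many
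constants and complete words. Complete words evaluate to $I$ or $U(\pm1)$. By
induction, all final segments at height $h$ have norm at most $C^{h+1}$. Their
inverses have the same norm, as the determinant is one.

The letters come from a fixed finite set of matrices with real algebraic
entries and determinant one. Each of them is a product of matrices $U(t)$ with
algebraic $t$ and of their transposes. With $D:=\diag(2,\frac12)$ we have
$U(t)D=KDK^{-1}$ for $K:=U(-t/3)$. Therefore
\[ U(t)=(KDK^T)\,(KK^T)^{-1}\,D^{-1}. \]
So each letter is a product of positive definite symmetric matrices with
algebraic entries and determinant one. Pad with identity matrices to make the
number of factors the same for all letters. Let $\mathcal X$ be the set of
logarithms of these factors, and number the factors of the word of the root
from right to left.
\end{proof}

\subsection{Layered media}

Let $\lambda>0$ be a frequency. The functions
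$(p,q)=e^{-i\lambda t}(\psi,i\varphi)$ solve \eqref{e:system} if and only if
\begin{equation}\label{e:ode}
\begin{pmatrix}\psi\\\varphi\end{pmatrix}'
=\lambda\begin{pmatrix}0&1/a\\-1&0\end{pmatrix}
\begin{pmatrix}\psi\\\varphi\end{pmatrix}.
\end{equation}
The \textbf{transfer matrix} of an interval maps the value of a solution at the
left end to its value at the right end. For
$X=\left(\begin{smallmatrix}\alpha&\beta\\\beta&-\alpha\end{smallmatrix}\right)$
set
\[ b_X(s):=\tfrac2\pi\big(\alpha\sin2s+\beta(\cos4s-\cos2s)\big). \]
This function has mean zero and vanishes on $2\pi\ZZ$.

\begin{lem}[one layer]\label{l:layer}
Let $X\in\mathcal X$, let $1/\delta$ be a large integer and let
$a(x)=1+\delta b_X(\lambda x)$. The transfer matrix of
$[0,2\pi/(\delta\lambda)]$ is $e^X+O(\delta)$, and those of its initial
subintervals are $O(1)$. The constants depend only on $\mathcal X$.
\end{lem}

\begin{proof}
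Put $s:=\lambda x$ and $(\psi,\varphi)^T=e^{sJ}Y$. Then \eqref{e:ode} becomes
\[ \frac{\mathrm dY}{\mathrm ds}=\frac{1/a-1}2
\begin{pmatrix}-\sin2s&\cos2s+1\\\cos2s-1&\sin2s\end{pmatrix}Y. \]
Since $1/a-1=-\delta b_X(s)+O(\delta^2)$, the coefficient matrix is $O(\delta)$
and its integral over $[0,2\pi]$ is $\delta X+O(\delta^2)$. As $e^{2\pi J}=I$,
one period has the transfer matrix $I+\delta X+O(\delta^2)$. There are
$1/\delta$ periods.
\end{proof}

\subsection{Wave packets}

Fix a polynomial-time computable $\zeta\in C^\infty_c((-3,-1))$ that equals one
on $[-\frac52,-\frac32]$. For a width $W\ge1/\lambda$ set
\[ G(x):=\frac{\zeta(x/W)e^{i\lambda x}}{i\lambda},\qquad
\eta(x):=\zeta(x/W)+\frac{\zeta'(x/W)}{i\lambda W}. \]
Then $G'=\eta e^{i\lambda x}$, $\int|\eta'|\le C$ and $\int|\eta''|\le C/W$.

The following estimate has to be pointwise. A bound in $L^2$ would not control
the integral over a box that is smaller than one wavelength.

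\begin{lem}[transmission]\label{l:packet}
Let $a:\RR\to[\frac12,\frac32]$ be Lipschitz and equal to one outside of
$[0,\ell]$, where $\lambda\ell\in2\pi\ZZ$. Let $(\psi,\varphi)$ solve
\eqref{e:ode} on $[0,\ell]$ with $|(\psi,\varphi)|\le M$ and
\[ \psi(0)-i\varphi(0)=2,\qquad(\psi,\varphi)(\ell)=\tau\,(1,i). \]
Then the solution of $p_{tt}=(ap_x)_x$ on the line with $p(0)=G'$ and
$p_t(0)=-G''$ satisfies
\[ \big|p(t,x)-\tau\,\eta(x-\ell-t)e^{i\lambda(x-t)}\big|\le CM\sqrt{\ell/W}
\qquad(x\ge\ell,\ t\ge0). \]
\end{lem}

\begin{proof}
The function $p$ is the first component of the solution $Z$ of
\eqref{e:system} with $Z(0)=(1,-1)G'$. Put $r:=\psi(0)-1$ and
$\Psi:=1_{[0,\ell]}(\psi,i\varphi)$, so that $\Psi(0)=(1+r,r-1)$ and
$\Psi(\ell)=\tau(1,-1)$. Define
\[ \tilde Z(t,x):=\begin{cases}
(1,-1)\,\eta(x-t)e^{i\lambda(x-t)}+r(1,1)\,\eta(-x-t)e^{-i\lambda(x+t)}&x\le0,\\
\eta(-t)e^{-i\lambda t}\,\Psi(x)&0\le x\le\ell,\\
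\tau(1,-1)\,\eta(x-\ell-t)e^{i\lambda(x-t)}&x\ge\ell.
\end{cases} \]
The pieces agree at $x=0$ and $x=\ell$, so $\tilde Z(t)\in H^1\times H^1$. As
$\eta$ is supported in the negative numbers, $\tilde Z(0)=Z(0)$. The outer
pieces solve \eqref{e:system} exactly, and
$\tilde Z_t-\mathcal A\tilde Z=-\eta'(-t)e^{-i\lambda t}\Psi$. Therefore
\[ E(t):=e^{i\lambda t}(Z-\tilde Z)(t)
=\int_0^t\eta'(s-t)\,e^{s(\mathcal A+i\lambda)}\Psi\dd s. \]
The group is unitary, $\|\Psi\|\le M\sqrt\ell$ and $\eta'(0)=0$. Hence
\[ \|E(t)\|\le CM\sqrt\ell,\qquad\|\partial_tE(t)\|\le CM\sqrt\ell/W. \]

For $x>\ell$ the difference $Z-\tilde Z$ solves the system with $a=1$ and has
zero initial data. The sum of its components travels to the left and therefore
vanishes there. So its first component depends only on $x-t$, and the same is
true of $\tilde E:=e^{-i\lambda x}E_1$. This gives
$|\partial_x\tilde E|=|\partial_tE_1|$ for $x>\ell$. With norms taken over
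$(\ell,\infty)$ we conclude
\[ \sup_{x\ge\ell}|\tilde E(t,x)|^2
\le2\|\tilde E(t)\|\,\|\partial_x\tilde E(t)\|\le CM^2\ell/W.\qedhere \]
\end{proof}

\subsection{Putting the media together}

\begin{proof}[Proof of Theorem~\ref{t:hard}]
First let $d=1$. Apply Lemma~\ref{l:barr} to a $\PS$-complete language $L$,
with $h(n)\ge n+h_0$ for a large constant $h_0$. To a string $\w$ of length $n$
assign $h:=h(n)$, the matrices $X_1,\dots,X_N$ and the numbers
\begin{align*}
W&:=2^{-2n-8},&\delta&:=2^{-h^2},&k&:=h^2+(3c+3)h,\\
\lambda&:=2\pi2^k,&\ell&:=N\delta^{-1}2^{-k},&\varepsilon&:=2^{-(n+3)k}.
\end{align*}
Then $\lambda W$ and $\lambda\ell$ are multiples of $2\pi$, and
\begin{equation}\label{e:small}
2^{2ch}\ell/W\le2^{8-h},\qquad N2^{2ch}\delta\le2^{-h}.
\end{equation}
Order the strings by length and then lexicographically, and give them
consecutive intervals of length $32W$. These intervals fill
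$[\frac14,\frac12)$. Let $x_\w$ be the midpoint of the interval of $\w$.

\emph{The data.} On $x_\w+[0,\ell]$ place $N$ consecutive layers as in
Lemma~\ref{l:layer}, with the matrices $X_1,\dots,X_N$. Set $a:=1$ elsewhere.
With the function $G_\w$ that belongs to $\lambda$ and $W$, define
\[ \mathcal G(x):=\sum_\w\varepsilon\operatorname{Re}G_\w(x-x_\w),\qquad
u_0:=\mathcal G',\qquad u_1:=-\mathcal G''. \]
The summands have disjoint supports, and their derivatives of order $j$ are
bounded by $C_j\varepsilon\lambda^{j-1}$. For each $j$ this tends to zero as
$n\to\infty$. Hence $\mathcal G\in C^\infty_c((0,1))$.

On the interval of $\w$, the function $a-1$ is bounded by $C\delta$, has
Lipschitz constant $C\delta\lambda$ and vanishes at the endpoints. Its H\"older
seminorm of exponent $\alpha$ is at most
\[ C\delta\lambda^\alpha\le C2^{-(1-\alpha)h^2+(3c+3)h}. \]
For $\alpha<1$ this is bounded independently of $\w$. Thus $a$ has the claimed
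regularity, and $|a-1|\le\frac12$ if $h_0$ is large.

To evaluate $a$, $\mathcal G$, $\mathcal G'$ or $\mathcal G''$ up to $2^{-j}$,
strings longer than $j+C$ can be ignored. For the remaining strings, the
argument determines $\w$, the layer and its matrix in polynomial time. The same
applies to the primitive of $a-1$, because every complete period of a layer has
integral zero. So the data and their primitives are polynomial-time computable.
They are H\"older continuous, and hence $\FP$-computable in the sense of
Definition~\ref{d:comp}.

\emph{The transfer matrix.} Fix $\w$ and move $x_\w$ to the origin. Let
$T_j=e^{X_j}+O(\delta)$ be the transfer matrix of the $j$-th layer. With
$H_0:=I$ we have
\[ H_j^{-1}T_jH_{j-1}=I+O(2^{2ch}\delta). \]
Multiply these identities and use \eqref{e:small} to get
$T_j\cdots T_1=H_j(I+O(2^{-h}))$. So the transfer matrix of $[0,\ell]$ is
$T=H_N+O(2^{-h})$, and those of its initial subintervals are $O(2^{ch})$.

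Put $(z_1,z_2)^T:=T^{-1}(1,i)^T$ and $\tau:=2/(z_1-iz_2)$. Then
\[ \tau=\begin{cases}
1+O(2^{-h})&\text{if }\w\notin L,\\
\frac{4+2i}5+O(2^{-h})&\text{if }\w\in L.
\end{cases} \]
The solution of \eqref{e:ode} with initial value $\tau(z_1,z_2)$ satisfies the
hypotheses of Lemma~\ref{l:packet} with $M=C2^{ch}$. By \eqref{e:small} the
error in that lemma is $O(2^{-h/2})$.

\emph{The reduction.} Let $\rho:=2^{-k-10}$ and consider the dyadic box
\[ D:=[3W,3W+\rho]\times[\ell+W,\ell+W+\rho]. \]
The speed of propagation is less than two and $\ell\le W$. So the domain of
dependence of $D$ lies over the interval $[-16W,16W]$ of $\w$. Therefore
$u=\varepsilon\operatorname{Re}p$ on $D$, where $p$ is the solution from
Lemma~\ref{l:packet} for the medium of $\w$ alone. On $D$ we have
$\eta(x-\ell-t)=1$ and $|e^{i\lambda(x-t)}-1|\le2\pi2^{-10}$. If $h_0$ is
large, it follows that everywhere on $D$
\[ |u/\varepsilon-1|\le\tfrac1{20}\ \text{ if }\w\notin L,\qquad
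|u/\varepsilon-\tfrac45|\le\tfrac1{20}\ \text{ if }\w\in L. \]
The numbers $\varepsilon$ and $\rho$ have polynomially many digits. Thus an
approximation of $\int_Du$ up to $\varepsilon\rho^2/100$ decides whether
$\w\in L$. So does an approximation of $u$ at a corner of $D$ up to
$\varepsilon/100$.

For $d>1$ multiply the initial data by $\prod_{j\ge2}\chi'(x_j)$, where
$\chi\in C_c^\infty((0,1))$ is polynomial-time computable and $\chi'=1$ on
$[\frac14,\frac34]$. The data remain $\FP$-computable. By finite speed of
propagation, the solution agrees with the one-dimensional one for $t\le2^{-6}$
and $|x_j-\frac12|\le\frac18$, $j\ge2$. This covers all the times used above.
\end{proof}

The upper and lower bounds combine as follows.

\begin{cor}[classification]
All instances of \eqref{E} with $\FP$-computable data have $\FP$-computable
solutions if and only if $\FP=\SP$. The same is true for \eqref{P}. For
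\eqref{W}, the corresponding statement holds if and only if $\mathsf P=\PS$.
\end{cor}

\section*{Conclusion}

The two halves of the paper differ in how often a wave or a field has to
interact with the medium. For elliptic and parabolic equations, each
interaction costs a fixed factor $\theta<1$. Polynomially many interactions
then determine the solution, and a single round of counting adds them up. The
same happens for waves in a one-dimensional Lipschitz medium, once the travel
times are known. In a H\"older medium exponentially many reflections remain
relevant, and their order matters.

Some limits of the results should be pointed out. The domain is a cube, the
ellipticity constant is fixed, and the statements concern fixed data. A
formulation for solution operators in second-order complexity theory has not
been attempted. The critical regularity for the wave equation has been located
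in one dimension only. In higher dimensions rays can bend, and
Theorem~\ref{t:hard} does not decide whether smoother coefficients already lead
to hardness. It also remains open whether the two rounds of counting in
Proposition~\ref{p:lip} can be reduced to one.

\end{document}
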